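\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dur}{dur}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the Fluctuations of Longest Increasing Subsequences of Markov Random Words Over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a word generated by a doubly stochastic Markov chain on $m$ ordered letters. Centered and scaled, the length of its longest weakly increasing subsequences converges to a last passage functional $L_m$ of dependent Brownian motions. In general $L_m$ is not the largest eigenvalue of the traceless GUE. We prove that, as $m$ grows, it nevertheless fluctuates on the scale $m^{-1/6}$ of that eigenvalue. For cyclic chains built from a fixed step distribution we show that $\Var L_m\le m^{-1/3+o(1)}$, with equality when the correlations decrease with the distance between letters. For a family of reversible chains with letter-dependent holding probabilities we obtain the exact order $m^{-1/3}$, together with a tail bound of Tracy--Widom type. Equivalently, we establish the Kardar--Parisi--Zhang exponents $1/3$ and $2/3$ for Brownian last passage percolation with correlated lines, or with lines of unequal variances. The proofs use no exact formula for these models, no stationary measure and no small parameter.
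\end{abstract}

\section{Introduction}

Let $LI_n$ be the length of the longest weakly increasing subsequences of a random word of length $n$ on $m$ ordered letters. For iid uniform letters, $\sqrt{m/n}\,(LI_n-n/m)$ converges in law to the largest eigenvalue of the $m\times m$ traceless Gaussian unitary ensemble (GUE), as shown by Kerov \cite{Ke}, Tracy and Widom \cite{TW} and Johansson \cite{Jo}. For large $m$ this eigenvalue is near $2\sqrt m$ and has fluctuations of order $m^{-1/6}$, with tails described by Ledoux and Rider \cite{LR}. By Baryshnikov \cite{Ba} and Gravner, Tracy and Widom \cite{GTW}, the largest GUE eigenvalue also has the law of the Glynn--Whitt \cite{GW} last passage time across $m$ independent Brownian motions. When time is stretched to $[0,m]$, the scale $m^{-1/6}$ becomes the scale $m^{1/3}$ of the Kardar--Parisi--Zhang (KPZ) class.

Kuperberg \cite{Ku} conjectured that the GUE limit persists for words generated by a cyclic Markov chain. Houdr\'e and Litherland \cite{HL} identified the limit, for every irreducible aperiodic chain, as a last passage time $L_m$ across \emph{dependent} Brownian motions. They confirmed the conjecture for $m=3$, and found that for $m\ge4$ the covariance is that of the GUE case only for special cyclic chains. Houdr\'e and Kidonakis \cite{HK} have since exhibited a cyclic chain on four letters for which $L_m$ is not the largest eigenvalue of any centered Gaussian Hermitian matrix of that size. So what can survive of the GUE is its behavior for large alphabets.

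This is a question of KPZ universality for a model with no known solvable structure. The published proofs of the exponent $1/3$ that we know of rest on exact formulas, on an explicit stationary measure, as in Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS} or Landon, Noack and Sosoe \cite{LNS}, or on approximation by a model having one of these. Without such input, concentration of measure bounds the variance of a passage time over distance $m$ by $O(m)$, which here means $\Var L_m=O(1)$. The method of Benjamini, Kalai and Schramm \cite{BKS} gains a logarithm in lattice models. A small power was recently gained for rotationally invariant first passage percolation by Basu, Sidoravicius and Sly \cite{BSS} and by Armstrong and Bou-Rabee \cite{AB}.

We obtain the predicted exponent for two families of Markov words, one cyclic and one reversible. In terms of the word, the conclusion is
$$\lim_{n\to\infty}\frac{\Var LI_n}{n}=m^{-4/3+o(1)},$$
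as for iid uniform letters. In the reversible family the $o(1)$ can be replaced by constant factors. In the cyclic family the upper bound always holds, while the lower bound is proved under a monotonicity condition, satisfied for instance when the steps are to nearest neighbors.

Our starting point is an idea of Gu and Quastel \cite{GQ}. They proved the invariance of Brownian motion for the KPZ equation by Stein's method, combining a Gaussian integration by parts with the exchange of two polymer paths at a meeting point. Related identities for independent standard Brownian lines appear in \cite{RSZZ} and \cite{GQX}. We apply this idea to Brownian scaling, with an arbitrary covariance. The Stein kernel is then no longer constant: it counts the close encounters of two geodesics after they have separated. The main difficulty is to prove that there are only $m^{o(1)}$ such encounters on average. We do so by turning an encounter into a separation, of which there is only one. A bounded local modification, in the manner of Licea and Newman \cite{LN}, does not suffice, since the encounters could all take place where the environment is atypical. Instead we plant a long and slightly favorable corridor, and slide it across the encounter.

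The paper proceeds as follows. Section 2 introduces the chains, computes their covariances and states the theorems. Section 3 proves the Stein identity. Section 4 bounds the number of close encounters, and is needed only for cyclic chains. Section 5 deduces the exponents, and Section 6 lists what remains open.

\section{Markov Words and Their Covariances}

For an $m$-dimensional Brownian motion $B=(B_1,\dots,B_m)$ with covariance matrix $t\Sigma$, set
\begin{equation}\label{G}
G(t)=\max_{0=t_0\le t_1\le\cdots\le t_m=t}\ \sum_{j=1}^m\bigl(B_j(t_j)-B_j(t_{j-1})\bigr).
\end{equation}
Let the word be generated by a stationary, irreducible, aperiodic chain on $\{1<\dots<m\}$ with a doubly stochastic transition matrix $P$. Let $\Sigma_P$ be the matrix which vanishes on constant vectors and equals
$$(I-P)^{-1}+(I-P^T)^{-1}-I$$
on vectors with zero sum. By \cite[Theorem 2.1 and Corollary 3.1]{HL}, as $n\to\infty$,
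\begin{equation}\label{lim}
\sqrt{m/n}\,\bigl(LI_n-n/m\bigr)\Longrightarrow L_m,
\end{equation}
where $L_m$ has the law of $G(1)$ for $\Sigma=\Sigma_P$. The variances converge as well. Indeed, the centered letter counts are martingales with bounded increments, up to a bounded error, so the left side of \eqref{lim} is bounded in $L^4$.

To define the cyclic family, fix $\theta\in[0,1]$ and a finitely supported probability measure $\nu$ on $\Z$, and let
\begin{equation}\label{cyc}
P(i,j)=\theta\,\nu(j-i+m\Z)+(1-\theta)/m .
\end{equation}
If $\theta=1$, we assume that $\nu$ has non-zero mean and is not carried by a coset of a proper subgroup of $\Z$. Then, with $\hat\nu$ the characteristic function of $\nu$,
\begin{equation}\label{f}
f(\xi)=\frac{1-\theta^2|\hat\nu(\xi)|^2}{|1-\theta\hat\nu(\xi)|^2}=\sum_{k\in\Z}\kappa(k)e^{ik\xi}
\end{equation}
is even, real analytic and strictly positive, the singularity at $0$ being removable when $\theta=1$. Hence $\kappa$ decays exponentially. The matrix $\Sigma_P$ is circulant, with eigenvalues $0$ and $f(2\pi l/m)$, $1\le l<m$. We call the chain \emph{monotone} if $\kappa(0)\ge\kappa(1)\ge\kappa(2)\ge\cdots$.

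\begin{theorem}\label{thmA}
For the chains \eqref{cyc} there is $\mu=\mu(\theta,\nu)\in(0,\infty)$ such that, as $m\to\infty$,
$$\E\bigl(L_m-\mu\sqrt m\bigr)^2\le m^{-1/3+o(1)}.$$
If the chain is monotone, then $\Var L_m=m^{-1/3+o(1)}$.
\end{theorem}

\begin{Example}
Suppose that each letter is followed by its cyclic successor with probability $\theta\in(0,1)$, and by a uniform letter otherwise. Then $\kappa(k)=\theta^{|k|}$. This chain is monotone, and for $m\ge4$ its covariance is not a multiple of the iid one.

In general, for $k\ge1$, $\kappa(k)$ differs by a constant from $u(k)+u(-k)$, where $u=\sum_{j\ge0}\theta^j\nu^{*j}$ is the Green function, and $\kappa(0)\ge\kappa(1)$ always. So the chain is monotone whenever $\nu$ is carried by $\{-1,0,1\}$, and also whenever $\theta<1$ and $\nu$ is symmetric and unimodal.
\end{Example}

For the reversible family, fix $\rho_*>0$, take arbitrary $\rho_1,\dots,\rho_m\in[\rho_*,1]$, and let
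\begin{equation}\label{rev}
P(i,j)=(1-\rho_i)\mathbf 1_{\{i=j\}}+\frac{\rho_i\rho_j}{\rho_1+\dots+\rho_m}.
\end{equation}
If $\sum_i x_i=0$, then $I-P$ maps $(x_i/\rho_i)_i$ to $x$, so that $x^T\Sigma_Px=\sum_i(2/\rho_i-1)x_i^2$. Therefore $L_m$ has the law of $G(1)-m^{-1}\sum_jB_j(1)$, where the $B_j$ are independent with variances $2/\rho_j-1$.

\begin{theorem}\label{thmB}
For the chains \eqref{rev} there are $c,C>0$, depending only on $\rho_*$, such that for all $m\ge C$ and $x>0$,
$$c\,m^{-1/3}\le\Var L_m\le C\,m^{-1/3},\qquad
\P\bigl(|L_m-\E L_m|\ge x\,m^{-1/6}\bigr)\le Ce^{-cx^{3/2}}.$$
\end{theorem}

Both proofs are completed in Section 5. Until its end we study $G$ itself, in the two cases
\begin{itemize}
\item[(D)] $\Sigma$ is diagonal, with diagonal entries in $[1,2/\rho_*]$;
\item[(T)] $\Sigma_{ij}=\kappa(i-j)$, with $\kappa$ as in \eqref{f}.
\end{itemize}
In both, the eigenvalues of $\Sigma$ are bounded away from $0$ and $\infty$, and
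\begin{equation}\label{decay}
|\Sigma_{ij}|\le C_0e^{-c_0|i-j|},
\end{equation}
uniformly in $m$. The letters $c,C$ denote positive constants that do not depend on $m$.

We use three standard facts. By scaling, $\E G(t)=\sqrt t\,\E G(1)$. By the Sudakov--Fernique inequality and the GUE case, $\E G(1)\asymp\sqrt m$ for $m\ge2$. By Gaussian concentration, $\bar G=G-\E G$ satisfies $\P(|\bar G(t)|>y)\le2e^{-cy^2/t}$.

\section{An Identity for the Brownian Functional}

In this section $\Sigma$ is any positive definite matrix satisfying \eqref{decay}. We also allow a deterministic multiple of $\sqrt s$ to be added to each $B_j(s)$, which preserves Brownian scaling. We call $\Sigma$ \emph{monotone} if its entries are non-negative and $\Sigma_{ij}$ does not increase as $j$ moves away from $i$.

A \emph{path} to time $t$ is a vector $\gamma=(t_1,\dots,t_m)$ as in \eqref{G}. Its coordinates, including $t_m=t$, are its \emph{jump times}, and the sum in \eqref{G} is its \emph{weight} $H(\gamma)$. Its points are the pairs $(s,j)$ with $t_{j-1}\le s\le t_j$; here $s$ is the time and $j$ the level. We write $\gamma(s)$ for the highest level at time $s<t$, and put $\gamma(s)=m+1$ for $s\ge t$. A maximizing path is a \emph{geodesic}. For fixed $t$ it is almost surely unique, because a continuous Gaussian process on a compact metric space whose increments have positive variances has a unique maximizer \cite[Lemma 2.6]{KP}.

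Let $\gamma,\gamma'$ be the geodesics to times $t<t'$. By uniqueness, they coincide up to their last common point $(T,J)$, which we call the \emph{junction}. Afterwards $\gamma$ is strictly above $\gamma'$. Write $T=T(t,t')$. Let $\dist(s)$ be the least difference of levels between a point of $\gamma$ and a point of $\gamma'$ at time $s$, and set
\begin{equation}\label{Gamma}
\Gamma(t,t')=\sum_s s\,e^{-c_0\dist(s)}\le 2mt,
\end{equation}
where $s$ runs, with multiplicity, over the jump times of $\gamma$ and of $\gamma'$ that lie in $[T,t]$.

Fix $0<a<b$. For a function $F$ of two times, put
$$Z=\frac{G(b)}{\sqrt b}-\frac{G(a)}{\sqrt a},\qquad
\mathcal A[F]=\int_a^b\Bigl(\frac{F(a,t)}{\sqrt{at}}+\frac{F(t,b)}{\sqrt{tb}}\Bigr)\frac{dt}t .$$

\begin{proposition}\label{stein}
There is a bounded random variable $\tau$ such that
\begin{equation}\label{st}
\E[Z\varphi(Z)]=\E[\tau\varphi'(Z)]
\end{equation}
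for all $\varphi\in C^1$ with $\varphi'$ of polynomial growth, and:

(i) $|\tau|\le C_0\,\mathcal A[\Gamma]$;

(ii) if $\Sigma$ is diagonal, then $|\tau|\le\frac12\max_j\Sigma_{jj}\;\mathcal A[T]$;

(iii) if $\Sigma$ is monotone, then $\tau\ge\frac12\min_j\Sigma_{jj}\;\mathcal A[T]$.
\end{proposition}

\begin{proof}
Put $B_{m+1}=0$, $\Sigma_{m+1,j}=\Sigma_{j,m+1}=0$ and $V_j=B_j-B_{j+1}$. The process $U_j(u)=e^{-u/2}V_j(e^u)$ is stationary Gaussian, with covariance $\Sigma'_{jk}e^{-|u-u'|/2}$, where $\Sigma'$ is the covariance matrix of $V(1)$. Moreover,
$$H(\gamma)=\sum_jV_j(t_j)=\sum_j\sqrt{t_j}\,U_j(\log t_j).$$
For the moment, replace $U$ by its convolution with a smooth, even, compactly supported probability density. Define
$$\dot H(\gamma)=\sum_j\sqrt{t_j}\,U_j'(\log t_j),\qquad Q(\gamma,\gamma')=\Cov\bigl(\dot H(\gamma),H(\gamma')\bigr).$$
The field $\dot H$ is centered. The covariance of $U$ is a symmetric matrix times an even function of $u-u'$, so $Q$ is antisymmetric.

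For $\beta>0$, let $e^{\beta G_\beta(t)}$ be the average of $e^{\beta H}$ for the uniform measure on paths to time $t$. Let $\langle\cdot\rangle_t$ be the corresponding Gibbs average, and $\langle\cdot\rangle_{t,t'}$ the product of two of them. Dilating the jump times gives
\begin{equation}\label{der}
\frac d{dt}\frac{G_\beta(t)}{\sqrt t}=t^{-3/2}\Bigl(\langle\dot H\rangle_t+\tfrac12\bigl(\langle H\rangle_t-G_\beta(t)\bigr)\Bigr).
\end{equation}
Let $Z_\beta$ be defined like $Z$, from $G_\beta$. Gaussian integration by parts gives
\begin{align*}
\E\bigl[\varphi(Z_\beta)\langle\dot H\rangle_t\bigr]
&=\E\Bigl[\varphi'(Z_\beta)\Bigl(\frac{\langle Q\rangle_{t,b}}{\sqrt b}-\frac{\langle Q\rangle_{t,a}}{\sqrt a}\Bigr)\Bigr]\\
&\quad+\beta\,\E\bigl[\varphi(Z_\beta)\bigl(\langle Q(\gamma,\gamma)\rangle_t-\langle Q\rangle_{t,t}\bigr)\bigr].
\end{align*}
The last line vanishes by antisymmetry. Integrating \eqref{der}, we get, with $\tau_\beta=\mathcal A[\langle Q\rangle]$,
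\begin{equation}\label{stb}
\E[Z_\beta\varphi(Z_\beta)]=\E[\tau_\beta\varphi'(Z_\beta)]+\frac12\int_a^b\E\bigl[\varphi(Z_\beta)\bigl(\langle H\rangle_t-G_\beta(t)\bigr)\bigr]\frac{dt}{t^{3/2}} .
\end{equation}

Now remove the mollification. The function $Q$ stays bounded, and under $\langle\cdot\rangle_{t,t'}$, $t\ne t'$, all jump times are distinct. So \eqref{stb} holds for the original field, with
$$2Q(\gamma,\gamma')=\sum_{j,k}\Sigma'_{jk}\,\sgn(t'_k-t_j)\min(t_j,t_k').$$
Since $\sum_{k:t_k'>s}V_k=B_{\gamma'(s)}$, this is
\begin{equation}\label{Q}
2Q=\sum_jt_j\bigl(\Sigma_{j,\gamma'(t_j)}-\Sigma_{j+1,\gamma'(t_j)}\bigr)+\sum_kt'_k\bigl(\Sigma_{k+1,\gamma(t_k')}-\Sigma_{k,\gamma(t_k')}\bigr).
\end{equation}

Let $t<t'$, and let $(T_*,J_*)$ be the last common point of the two sampled paths. Exchanging their parts before this point preserves the Lebesgue measure, the point itself, and $H(\gamma)+H(\gamma')$. It reverses the sign of the contribution to \eqref{Q} of the jumps before $T_*$, whose Gibbs average is therefore zero. Jumps after $t$ contribute nothing. Thus $\langle Q\rangle=\langle Q_+\rangle$, where $Q_+$ retains only the jumps in $[T_*,t]$.

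At time $T_*$ the path $\gamma$ jumps from level $J_*$, and afterwards $\gamma>\gamma'$. We distinguish three situations.
\begin{itemize}
\item In general, $|Q_+|$ is at most $C_0$ times the sum \eqref{Gamma} formed with the sampled paths.
\item If $\Sigma$ is diagonal, only the jump at $T_*$ contributes, and $2Q_+=T_*\Sigma_{J_*J_*}$.
\item If $\Sigma$ is monotone, each retained bracket in \eqref{Q} is non-negative and equals the decrease of $\Sigma_{\gamma(s),\gamma'(s)}$ at that jump. These decreases add up to $\Sigma_{J_*J_*}$, so $2Q_+\ge T_*\Sigma_{J_*J_*}$.
\end{itemize}

Finally, let $\beta\to\infty$. Both $G_\beta(t)$ and $\langle H\rangle_t$ tend to $G(t)$ in every $L^p$, and the sampled paths converge to the geodesics. Then $T_*\to T$. Indeed, common points converge to common points, and at any time $s<T$ that is not a jump time, nearby paths are on the same level. Likewise the upper limit of the sum \eqref{Gamma} for the sampled paths is at most $\Gamma(t,t')$. The $\tau_\beta$ are uniformly bounded, and any weak limit point $\tau$ has the stated properties.
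\end{proof}

\begin{corollary}\label{mom}
Let $F=\Gamma$ in case (T) and $F=T$ in case (D). For all integers $p\ge1$,
\begin{align}
\|\bar G(1)\|_{2p}^2&\le Cp\int_1^\infty\|F(1,t)\|_p\,t^{-3/2}dt,\label{var}\\
\|\bar G(b)-\bar G(a)\|_{2p}^2&\le Cp\,(b-a)\,\sup_{t>1}\|F(1,t)\|_p.\label{inc}
\end{align}
\end{corollary}

\begin{proof}
Take $\varphi(z)=z^{2p-1}$ in \eqref{st}. H\"older's inequality and scaling give
$$\|Z\|_{2p}^2\le2p\|\tau\|_p\le Cp\int_1^{b/a}\|F(1,t)\|_p\,t^{-3/2}dt.$$
As $b\to\infty$, $G(b)/\sqrt b$ is within $o(1)$, in $L^{2p}$, of a function of the increments of $B$ after time $1$, which is independent of $G(1)$. So \eqref{var} follows from Jensen's inequality with $a=1$. For \eqref{inc}, write $\bar G(b)-\bar G(a)=\sqrt b\,Z+(\sqrt b-\sqrt a)\bar G(a)/\sqrt a$.
\end{proof}

\begin{Rem}
For $\Sigma=I$, parts (ii) and (iii) agree. They show that the variance of the largest GUE eigenvalue equals $\frac12\int_1^\infty\E T(1,t)\,t^{-3/2}dt$.
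\end{Rem}

\section{Fine Structure of the Geodesics}

Throughout this section we are in case (T), and our aim is to show that $\E\Gamma$ is not much larger than $\E T$. We work with times of order $m$ and put $N=\log m$. An event is \emph{typical} if its probability is $1-O(m^{-20})$.

Write $B_j=\sum_k\phi_{j-k}W_k$, $j\in\Z$, where the $W_k$ are independent standard Brownian motions and the $\phi_k$, the Fourier coefficients of $\sqrt f$, decay exponentially. Points are ordered coordinatewise. For $p\le q$, let $G(p,q)$ be the largest weight of a path from $p$ to $q$. If $q-p=(s,j)$, then $\dur(p,q)=s$ is the \emph{duration} of the pair and $j/s$ its \emph{slope}. For $j\ge1$, $G(p,q)$ has the law of $\sqrt{s/j}\,X_j$, where $X_j=G((0,0),(j,j))$. By superadditivity,
$$\mu=\lim_j\E X_j/j=\sup_j\E X_j/j\in(0,\infty).$$
We put $\ell(p,q)=\mu\sqrt{sj}$. This function is superadditive. More precisely,
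\begin{equation}\label{hel}
1-\sqrt{uv}-\sqrt{(1-u)(1-v)}\ge\tfrac12(\sqrt u-\sqrt v)^2,\qquad u,v\in[0,1].
\end{equation}
So if $(p,q)$ has slope in $[1/8,8]$, and $p\le z\le q$ is at vertical distance $y$ from the segment $pq$, then
\begin{equation}\label{conc}
\ell(p,q)-\ell(p,z)-\ell(z,q)\ge c\,y^2/\dur(p,q).
\end{equation}

Three elementary remarks will be used repeatedly. First, moving an endpoint in time changes $G(p,q)$ by at most the sum, over the levels involved, of the oscillations of $B_j$ on the interval swept out. Union bounds over a polynomially fine grid of times therefore extend to all times.

Second, a deterministic shift $\psi$ of $B$ has squared Cameron--Martin norm $\|\psi\|^2\le C\sum_j\int(\psi_j')^2$. The logarithm of the corresponding density is Gaussian with variance $\|\psi\|^2$. Hence, if $\|\psi\|^2=o(N)$, then for every event $S$,
\begin{equation}\label{CM}
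\P(B+\psi\in S)\le m^{o(1)}\P(B\in S)+m^{-20},
\end{equation}
and the same holds with $B$ and $B+\psi$ interchanged.

Third, set
$$r=\lceil\log^2N\rceil,\qquad w=10r,$$
and let $G^r$ be the passage time obtained by keeping only the $\phi_k$ with $|k|\le r$. The discarded field has variance smaller than any power of $1/N$. So in a given box of side $N^2$ we have $|G-G^r|\le1$ for all pairs, with probability at least $1-m^{-100}$, and $|\E G-\E G^r|\le1$.

The argument for part (b) of the next lemma goes back to Newman \cite{Ne}.

\begin{lemma}\label{typ}
There is $L_0$ such that the following are typical, for all $p\le q$ in $[0,2m]\times\{0,\dots,m\}$ simultaneously.

(a) $|G(p,q)-\ell(p,q)|\le C\sqrt{(1+\dur(p,q))N}$.

(b) If $(p,q)$ has slope $v\in[1/3,3]$, then each piece of duration $R\ge L_0N$ of a geodesic from $p$ to $q$ has slope within $C(N/R)^{1/4}\le1/20$ of $v$.

(c) For any fixed $L$: if $(p,q)$ has slope in $[1/8,8]$ and duration at most $LN$, then $G(p,q)\ge\ell(p,q)-N$.
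\end{lemma}

\begin{proof}
(a) Cut a path for $X_{2k}$ at level $k$. For each cutting time the two passage times have total mean at most $2\E X_k$, so concentration gives $\E X_{2k}\le2\E X_k+C\sqrt{k\log(2k)}$. Iterating, $0\le\mu k-\E X_k\le C\sqrt{k\log(2k)}$. Now use scaling, concentration and a union bound.

(b) By (a) and \eqref{conc}, a piece of geodesic with duration $R'\ge1$ and slope in $[1/8,8]$ stays within $CR'^{3/4}N^{1/4}$ of its chord. A subpiece of duration at least $R'/2$ thus has a slope differing by at most $C(N/R')^{1/4}$. Descend from the whole geodesic through nested pieces of durations $\dots,4R,2R,R$, and sum these errors.

(c) By (a) we may assume that the duration exceeds $\sqrt N$. Let $v$ be the slope. For $1\le l\le r$, consider those points $p+(0,lw)+k(r/v,r)$, $k\ge0$, which are $\le q$, and let $S_l$ be the sum of $G^r$ over consecutive ones. The $S_l$ use disjoint sets of increments of $W$, so they are independent. Each has mean at least $\ell(p,q)-o(N)$. By concentration, the probability that all are below $\ell(p,q)-N/2$ is at most $e^{-crN/L}\le m^{-100}$. We join $p$ to the first point vertically, and the last point to $q$ horizontally and then vertically. By (a) this costs $O(\sqrt{rwN})=o(N)$. A union bound concludes the proof.
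\end{proof}

Passage times over disjoint time intervals are independent. By concatenation, therefore,
$$I(x)=-\lim_{k\to\infty}\frac1k\log\P\bigl(X_k\ge(\mu+x)k\bigr),\qquad x>0,$$
exists, is finite, non-decreasing and convex, and $\P(X_k\ge(\mu+x)k)\le e^{-kI(x)}$ for every $k$. By concentration, $I(x)\ge cx^2$. The next lemma says that a given gain in weight is cheap if it is spread over a long enough time.

\begin{lemma}\label{rate}
$I(x)/x$ decreases to $0$ as $x\downarrow0$. Moreover, for each $A>1$ there are arbitrarily small $x$ with $I(Ax)\le A^3I(x)$.
\end{lemma}

\begin{proof}
Let $h=\lceil m^{1/4}\rceil$. The levels of the geodesic for $X_m$ at the multiples of $h$ can be chosen in at most $e^{CmN/h}$ ways. By Lemma \ref{typ}(b), they typically confine it to a region containing at most $h^{4/5}$ levels at each time. So for some deterministic region of this kind, the event $S$ that it contains a path from $(0,0)$ to $(m,m)$ of weight at least $\mu m-C\sqrt{mN}$ has probability at least $e^{-CmN/h}$.

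Let $x=h^{-9/10}$, and let $\psi$ add a drift $2x$ on the region. Then $\|\psi\|^2\le Cm/h$, and $\P(B\in S)^2\le e^{\|\psi\|^2}\P(B-\psi\in S)$ by the Cauchy--Schwarz inequality. If $B-\psi\in S$, then $X_m\ge(\mu+x)m$. Hence $I(x)\le CN/h=o(x)$, and convexity gives the first claim. If the second failed, we would have $I(x)=O(x^3)$ along a geometric sequence, contradicting $I(x)\ge cx^2$.
\end{proof}

Let $\gamma_1,\gamma_2$ be the geodesics from $o=(0,1)$ to $e_1=(m,m)$ and to $e_2=(t',m)$, let $G_1,G_2$ be their weights, and let $(T,J)$ be their junction. We now compare a close encounter with a nearby junction.

\begin{proposition}\label{key}
Fix $L$. Let $m<t'\le2m$, $N^2\le t\le m-N^2$ and $i_2<i_1\le i_2+LN$. Define
\begin{align*}
\mathcal E&=\{\gamma_a(s)=i_a\text{ for all }s\in[t-N^{-3},t],\ a=1,2\},\\
\mathcal J&=\{|T-t|\le N^2,\ |J-i_1|\le N^2\}.
\end{align*}
Then $\P(\mathcal E)\le m^{o(1)}\P(\mathcal J)+m^{-10}$, uniformly in $t',t,i_1,i_2$.
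\end{proposition}

\begin{proof}
Put $o_a=(t,i_a)$. We may assume that the pairs $(o,o_a)$ and $(o_a,e_a)$ have slopes in $[1/3,3]$, since otherwise $\P(\mathcal E)=O(m^{-20})$ by Lemma \ref{typ}(b). Fix $\eta\in(0,1)$. A large constant $A$, depending only on $f$, will be chosen in Step 5. In this proof $c$, $C$ and $C_1$ depend only on $f$, and $m$ is large in terms of all fixed parameters.

\medskip\noindent\emph{Step 1: the margin.}
The function $\delta(j)=G((t,j),e_1)-G((t,j),e_2)$ depends only on increments after time $t$. It is non-decreasing, since for $j<j'$ a path from $(t,j)$ to $e_1$ must meet a path from $(t,j')$ to $e_2$. Also
\begin{equation}\label{sand}
\delta(\gamma_2(t))\le G_1-G_2\le\delta(\gamma_1(t)).
\end{equation}
Let $M=\min(1,\delta(i_1)-\delta(i_2))$, and let $\mathcal E^+$ be the event that
$$G_a\le G(o,o_a)+G(o_a,e_a)+1,\qquad a=1,2.$$

Add a drift $\lambda\in[0,1]$ to $B_{i_1}$ on $[t-N^{-3},t]$. If the shifted field is in $\mathcal E$, then the original one is in $\mathcal E^+$. Suppose that it is in $\mathcal E$ for two values $\lambda<\lambda'$. From $\lambda$ to $\lambda'$, $G_1$ increases by at least $(\lambda'-\lambda)N^{-3}$ and $G_2$ does not increase. By \eqref{sand}, $\lambda'-\lambda\le N^3M$. Averaging \eqref{CM} over $\lambda$ yields
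\begin{equation}\label{weg}
\P(\mathcal E)\le m^{o(1)}\,\E[M\mathbf 1_{\mathcal E^+}]+m^{-20}.
\end{equation}

\medskip\noindent\emph{Step 2: a good scale.}
Let $k_0=\lceil20/\eta\rceil$ and $R_0=\max(1,L,L_0)N$. By Lemma \ref{rate} we can choose $x_1>\dots>x_{k_0}$, independent of $m$ and as small as we please, such that
$$I(Ax_k)\le A^3I(x_k)\le\tfrac12,\qquad x_kR_k\ge R_{k-1},\qquad\text{where }R_k=\eta N/I(x_k).$$
Let $W'$ be an independent copy of $W$. Let $W^{(k)}$ be obtained from $W$ by using the increments of $W'$ in the box $[t-R_k,t]\times[i_1-10R_k,i_1+10R_k]$.

Call $k$ \emph{good} if, for both $W$ and $W^{(k)}$, we have $G(p,q)\le\ell(p,q)+30x_kR_k$ for all pairs with slope in $[1/4,4]$, with levels within $20R_k$ of $i_1$, and with both times in $[t-2R_k,t-2R_{k-1}]$ or both in $[t+2R_{k-1},t+2R_k]$.

A pair with slope in $[1/5,5]$ and duration at most $2R_k$ rises by $j\le10R_k$ levels. Since $I(x)/x$ is non-decreasing,
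$$\P\bigl(G(p,q)\ge\ell(p,q)+25x_kR_k\bigr)\le e^{-jI(10x_kR_k/j)}\le e^{-10R_kI(x_k)}=m^{-10\eta}.$$
A union bound over $N^{O(1)}$ pairs shows that $k$ is good with probability at least $1-m^{-\eta}$. These events use disjoint time intervals, so they are independent. Hence it is typical that some $k\le k_0$ is good.

Work on this event, on $\mathcal E^+$, and on the events of Lemma \ref{typ} for $W$ and all the $W^{(k)}$. Let $k$ be good, and write
$$x=x_k,\qquad R=R_k,\qquad\Delta=xR,\qquad y_0=\sqrt x\,R.$$
Denote passage times in $W^{(k)}$ by $\tilde G$. Consider a piece of a geodesic to which Lemma \ref{typ}(b) applies, in $W$ or in $W^{(k)}$, lying in $[t-2R,t+2R]\times[i_1-20R,i_1+20R]$. If its endpoints are $p,q$, then
\begin{equation}\label{up}
\text{its weight is at most }\ell(p,q)+C\Delta .
\end{equation}
Indeed, cut it at the times $t\pm2R_{k-1}$. A part of duration at most $4R_{k-1}\le4\Delta$ is controlled by Lemma \ref{typ}(a). Any other part has slope in $[1/4,4]$ and is controlled by goodness.

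\medskip\noindent\emph{Step 3: the resampled environment is flat.}
Let $z_-$ be a point at time $t-2R$ on the $W$-geodesic from $o$ to $o_1$, and $z_a$ a point at time $t+2R$ on the $W$-geodesic from $o_a$ to $e_a$. Let $v\in[1/4,4]$ be the slope of $(z_-,o_1)$; it has $O(N)$ possible values. The \emph{offset} of a point $(s,j)$ is $j-i_1-v(s-t)$.

Put $S_a=G(o,z_-)+G(z_a,e_a)$. We have $G(o,o_2)\le G(o,o_1)$ and $i_1-i_2\le\Delta$. So $\mathcal E^+$, \eqref{up} and Lemma \ref{typ}(c) give
$$S_a+\ell(z_-,z_a)-N\le G_a\le S_a+\ell(z_-,o_1)+\ell(o_1,z_a)+C\Delta .$$
By \eqref{conc}, the offset of $z_a$ is at most $Cy_0$ in absolute value, and $G_a\le S_a+\ell(z_-,z_a)+C\Delta$.

Next, $\tilde G(o,e_a)\le G_a+C\Delta$. To see this, consider the piece over $[t-R,t]$ of the $W^{(k)}$-geodesic to $e_a$, with endpoints $p,q$. If it comes within $11R$ levels of $i_1$, its weight is at most $G(p,q)+C\Delta$, by \eqref{up} and Lemma \ref{typ}(c). Otherwise it stays $R$ levels away from the resampled box, and by the decay of $\phi$ it is typical that resampling changes the weight of every such piece by at most $1$. Since $S_a$ is not affected by the resampling,
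\begin{equation}\label{star}
\tilde G(o,e_a)\le\tilde G(o,z_-)+\ell(z_-,z_a)+\tilde G(z_a,e_a)+C\Delta .
\end{equation}

From now on, subtract $\frac\mu2(s\sqrt v+j/\sqrt v)$ from the weight of each path with displacement $(s,j)$, keeping the same notation. Geodesics are unchanged, and $\ell$ becomes $-\pi$, where
\begin{equation}\label{pi}
\pi(p,q)=\frac\mu{2\sqrt v}\bigl(\sqrt{vs}-\sqrt j\bigr)^2\asymp\frac{y^2}{s+|y|},\qquad y=j-vs .
\end{equation}
Let $\mathcal D$ be the set of points with time in $[t-R,t]$ and offset in $[-2y_0,2y_0]$. For $z\in\mathcal D$, Lemma \ref{typ}(c) and \eqref{pi} give
$$\tilde G(o,z)\ge\tilde G(o,z_-)-C\Delta,\qquad\tilde G(z,e_a)\ge\tilde G(z_a,e_a)-C\Delta.$$
The two left sides add up to at most $\tilde G(o,e_a)$. So by \eqref{star} both inequalities can be reversed up to $C\Delta$. Thus, for all $z,z'\in\mathcal D$ and $a=1,2$,
\begin{equation}\label{flat}
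\begin{gathered}
|\tilde G(o,z)-\tilde G(o,z')|\le C_1\Delta,\qquad|\tilde G(z,e_a)-\tilde G(z',e_a)|\le C_1\Delta,\\
\tilde G(o,z)+\tilde G(z',e_a)\ge\tilde G(o,e_a)-C_1\Delta .
\end{gathered}
\end{equation}

Inside the box the noise is fresh. Apply Lemma \ref{typ}(a) to the field built from $W'$, in a square of side $N^2$ centered at $o_1$. This gives an event of probability at least $1/2$, depending on $W'$ alone, on which the deviations from $\ell$ in that square are at most $r\sqrt{1+\dur}$, and each $W'_j$ oscillates there by at most $r$ on unit time intervals. Typically, the weights for $W'$ and $W^{(k)}$ differ by at most $1$ for all paths in $[t-R,t]\times[i_1-9R,i_1+9R]$. For pairs in this rectangle we then have
\begin{equation}\label{fresh}
|\tilde G(p,q)+\pi(p,q)|\le2r\sqrt{1+\dur(p,q)} .
\end{equation}
For deterministic $k$ and $v$, let $\Omega_{k,v}$ be the event that \eqref{flat} and the bounds of this paragraph hold. Since $W'$ is independent of $M\mathbf 1_{\mathcal E^+}$,
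\begin{equation}\label{sum}
\E[M\mathbf 1_{\mathcal E^+}]\le2\sum_{k,v}\E[M\mathbf 1_{\Omega_{k,v}}]+O(m^{-20}).
\end{equation}
The sum has $O(N)$ terms. Fix one of them.

\medskip\noindent\emph{Step 4: a sliding corridor.}
Let $l_0=\lceil y_0/w\rceil$. For each integer $|l|\le l_0$, the $l$th \emph{tube} consists of the points with time in $[t-R,t]$ and offset in $[(l-\frac12)w,(l+\frac12)w)$. Mark its points that have offset $lw$ and level divisible by $r$. Two consecutive marked points form a \emph{block}.

Let $\varepsilon=Ax/4$. A block $(p,q)$ is \emph{rich} if $G^r(p,q)\ge\varepsilon\dur(p,q)$. Its duration is $r/v$, and $G(p,q)$ now has the law of $(X_r-\mu r)/\sqrt v$. So it is rich with probability at least $e^{-2rI(Ax)}\ge e^{-r}$. Richness depends only on the noise in the tube during the block's time interval, so the blocks are independent. A tube has at most $4R/r$ blocks, and all of them are rich with probability at least $e^{-8RI(Ax)}\ge m^{-8A^3\eta}$.

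Let $W''$ be an independent noise, conditioned to make all blocks of all tubes rich. Each unit time interval on a level is involved in a bounded number of blocks, so $W''_j$ oscillates there by more than $w$ with probability at most $e^{Cr-cw^2}$. Hence the event $\Omega''$ that this happens nowhere in the box has probability at least $1/2$.

For real $\alpha\in[-l_0,l_0]$, put
$$\omega_l(\alpha)=\tfrac\pi2\min\bigl(1,2(1-|\alpha-l|)_+\bigr).$$
Let $W^\alpha$ have increments $\cos\omega_l(\alpha)\,dW'+\sin\omega_l(\alpha)\,dW''$ in the $l$th tube, and those of $W^{(k)}$ elsewhere. At most two tubes have $\omega_l\neq0$, and at least one has $\omega_l=\pi/2$. Without the conditioning, $W^\alpha$ would have the law of $W$. Therefore
\begin{equation}\label{dens}
\P(W^\alpha\in\cdot\,)\le m^{16A^3\eta}\,\P(W\in\cdot\,).
\end{equation}

Let $j_0=i_1-\lfloor vR/2\rfloor$, and let $s_\alpha$ be the time at which level $j_0$ has offset $\alpha w$. It lies within $R/4$ of $t-R/2$. Fix a smooth probability density $\chi$ supported in $[0,1]$. Let $B^\alpha$ be the field built from $W^\alpha$, with an additional drift $N^{1/4}\chi(s-s_\alpha)$ on level $j_0$, which we call the \emph{spike}.

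Let $\mathcal U\subset\mathcal D$ be the set of points with time in $[t-R,t]$ and offset within $3w$ of $\alpha w$. It contains the spike. Work on $\Omega_{k,v}\cap\Omega''$. Leaving the spike aside, the following hold for all $\alpha$.
\begin{itemize}
\item[(U1)] A piece of path whose interior avoids $\mathcal U$ has the same weight for $W^\alpha$ and $W^{(k)}$, up to $1$.
\item[(U2)] Any piece of duration $O(w)$ has the same weight for both, up to $O(w^3)$.
\item[(U3)] Any $z\le z'$ in $\mathcal U$ are joined by a path of $W^\alpha$-weight at least $\varepsilon\dur(z,z')-O(w^3)$.
\end{itemize}
Indeed, $W^\alpha-W^{(k)}$ lives on $O(R)$ levels and has oscillation $O(w^2)$ on each. In (U1) it is felt only through the $\phi_j$ with $|j|>w$, and in (U2) only $O(w)$ of these levels are involved. For (U3), follow the blocks of a tube with $\omega_l=\pi/2$, where the truncation error is $O(1)$. Connect $z$ and $z'$ to them by pieces of duration $O(w)$, using (U2) and \eqref{fresh}. If $\dur(z,z')=O(w)$, a single such piece suffices.

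\medskip\noindent\emph{Step 5: geodesics follow the corridor.}
Let $\gamma$ be any geodesic from $o$ to $e_a$ for $B^\alpha$. We claim that
\begin{itemize}
\item[(V1)] the offset of $(t,\gamma(t))$ is within $y_0/2$ of $\alpha w$;
\item[(V2)] $\gamma$ collects more than half of the spike.
\end{itemize}

Let $u_-$ be the lowest point of $\mathcal U$ at time $t-R$, and $u_+$ the highest at time $t$. By (U3) and \eqref{flat}, some path through $u_-$ and $u_+$ has weight at least $\tilde G(o,e_a)+(A/4-C_1)\Delta-O(w^3)$. Taking $A\ge100C_1$, we see from (U1) that $\gamma$ meets $\mathcal U$.

Let $z$ and $z'$ be its first and last points in $\mathcal U$. By (U1), (U3) and the optimality of $\gamma$ up to $z$,
$$\tilde G(o,z)+1\ge\tilde G(o,u_-)+\varepsilon\dur(u_-,z)-O(w^3).$$
So \eqref{flat} gives $\dur(u_-,z)\le2C_1\Delta/\varepsilon=8C_1R/A$. In the same way, $\dur(z',u_+)\le8C_1R/A$.

Suppose that (V1) fails. Let $z''$ be the first point of $\gamma$ after $z'$ whose offset differs from $\alpha w$ by at least $y_0/2$. Then $z''\in\mathcal D$. Compare the part of $\gamma$ after $z'$ with a path through $u_+$. By (U1), (U3) and \eqref{fresh},
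$$-\pi(z',z'')+\tilde G(z'',e_a)+o(\Delta)\ge\tilde G(u_+,e_a),$$
so $\pi(z',z'')\le2C_1\Delta$. On the other hand, \eqref{pi} gives
$$\pi(z',z'')\ge\frac{c\,y_0^2}{8C_1R/A+y_0}=\frac{c\,\Delta}{8C_1/A+\sqrt x}.$$
This is a contradiction if $A$ is large and $x_1$ small in terms of $c$ and $C_1$. This fixes $A$ and proves (V1).

For (V2), let $p$ be the last point of $\gamma$ in $\mathcal U$ with time at most $s_\alpha-20w$, and $q$ the first with time at least $s_\alpha+20w$. They exist by the bounds on $z$ and $z'$. Since $v\ge1/4$, we have $p\le(s_\alpha,j_0)\le(s_\alpha+1,j_0)\le q$. Write $d=\dur(p,q)$. By (U1), (U2) and \eqref{fresh}, the weight of $\gamma$ from $p$ to $q$, spike excluded, is at most
$$2r\sqrt{1+d}+O(w^3)\le\varepsilon d+O(w^3).$$
By (U3), some path from $p$ to $q$ along the whole spike has weight at least $\varepsilon d+N^{1/4}-O(w^3)$. So $\gamma$ collects at least $N^{1/4}-O(w^3)$ from the spike, which proves (V2).

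\medskip\noindent\emph{Step 6: conclusion.}
Let $\Psi(\alpha)$ be the value of $G_1-G_2$ for $B^\alpha$. The function $\delta$ does not depend on $\alpha$. By (V1), both geodesics are above level $i_1$ at time $t$ when $\alpha=l_0$, and below level $i_2$ when $\alpha=-l_0$. So \eqref{sand} gives
$$\Psi(l_0)-\Psi(-l_0)\ge M.$$
Outside a fixed finite set of values of $\alpha$, the weight of each path is differentiable in $\alpha$, with derivative $O(Rw^2+N^{1/4}w)$. Hence $\Psi$ is $N^2$-Lipschitz. For almost every $\alpha$, the derivative of $G_a$ is that of the weight of its geodesic. Only increments before time $t$ depend on $\alpha$, so $\Psi'(\alpha)=0$ if the two geodesics coincide up to time $t$.

If they do not, the junction is before time $t$. By (V2) the geodesics share a point of the spike, so the junction is at or after that point. With (V1), this shows that $B^\alpha\in\mathcal J$. Consequently
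$$M\,\mathbf 1_{\Omega_{k,v}\cap\Omega''}\le N^2\int_{-l_0}^{l_0}\mathbf 1_{\{B^\alpha\in\mathcal J\}}\,d\alpha .$$
The spike has squared Cameron--Martin norm $O(\sqrt N)$. Taking expectations, and using \eqref{dens} and \eqref{CM}, we get
$$\E[M\mathbf 1_{\Omega_{k,v}}]\le m^{16A^3\eta+o(1)}\bigl(\P(\mathcal J)+m^{-20}\bigr).$$
Combine this with \eqref{weg} and \eqref{sum}. Since $A$ does not depend on $\eta$, and $\eta$ is arbitrary, the proposition follows.
\end{proof}

\begin{corollary}\label{few}
Uniformly in $t>1$,
$$\E\Gamma(1,t)\le m^{o(1)}\Bigl(\E T(1,t)+\frac1m+\mathbf 1_{\{t\le1+N^3/m\}}\Bigr).$$
\end{corollary}

\begin{proof}
By scaling, $\Gamma(1,t)$ has the law of $\Gamma(m,t')/m$ with $t'=mt$. Since $\Gamma(m,t')\le2m^2$, we may work on the event of Lemma \ref{typ}. The terms of \eqref{Gamma} with $\dist(s)>3N/c_0$ add up to at most $1$. Call the remaining jumps \emph{close}.

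If $t'>2m$, then $\gamma_2$ lies below the geodesic to $(2m,m)$. By Lemma \ref{typ}(b), $\dist(s)\ge s/4$ for $s\ge L_0N$, and the close jumps contribute $O(N^2)$.

Let $t'\le2m$. By Lemma \ref{typ}(b), each geodesic has at most $C(u+N)$ jumps in any time interval of length $u$. Close jumps before time $N^2$ contribute $O(N^4)$. Those after $m-N^2-1$ contribute $O(mN^2)$. They occur only if $t'\le m+N^3$, because $\gamma_2$ then has only $O(N^2)$ levels left to climb.

Consider any other close jump, at time $s\ge T$. On $(s,s+1]$ we have $0<\gamma_1-\gamma_2\le LN$ for a constant $L$. So for at least half of the times $u$ in this interval, one of the events $\mathcal E=\mathcal E_{u,i_1,i_2}$ of Proposition \ref{key} occurs. The mean contribution of these jumps is therefore at most
$$CN\int_{N^2}^{m-N^2}u\sum_{i_1,i_2}\P(\mathcal E_{u,i_1,i_2})\,du\le m^{o(1)}\,\E\bigl[T(m,t')+N^2\bigr],$$
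since $\mathcal J$ confines $u$, $i_1$ and $i_2$ to within $O(N^2)$ of the junction.
\end{proof}

\section{The Fluctuation Exponents}

We return to times of order one and treat the cases (D) and (T) together. There is $K\ge1$ such that, for every interval $\Lambda$,
\begin{equation}\label{K}
\E\bigl(\osc_\Lambda\bar G\bigr)^2\le K|\Lambda|,\qquad K=O(1)\text{ in case (D)},\quad K=m^{o(1)}\text{ in case (T)}.
\end{equation}
In case (D), $T(1,t)\le1$, so \eqref{inc} gives sub-Gaussian increments. Chaining then shows that $\osc_\Lambda\bar G/\sqrt{|\Lambda|}$ is itself sub-Gaussian. In case (T), consider the largest increment over the $d$th dyadic partition of $\Lambda$. Its $L^2$ norm is at most $m^{o(1)}\sqrt{|\Lambda|}$, by \eqref{inc} with $p=1$ and Corollary \ref{few}. It is also at most $C2^{-d/4}\sqrt{m|\Lambda|}$, by \eqref{inc} with $p=2$ and \eqref{Gamma}. Use the first bound for $d\le2\log_2m$, the second for larger $d$, and sum.

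The same $K$ serves for the functional built on any set of consecutive levels, read in either order. Thus \eqref{K} also applies when the starting time varies and the final time is fixed.

The next lemma balances these fluctuations against the curvature of the mean, as in the scaling arguments of Newman and Piza \cite{NP}.

\begin{lemma}\label{arg}
Let $Y,Y'$ be continuous processes with means $g\sqrt s$ and $g'\sqrt s$, where $g,g'>0$, whose centered versions satisfy \eqref{K}. Let $\hat s$ maximize $\Phi(s)=Y(s)+Y'(1-s)$ on $[0,1]$, and let $s_*=g^2/(g^2+g'^2)$. Then
$$\P\bigl(|\hat s-s_*|\ge\delta s_*\bigr)\le\frac{CK}{g^2\min(\delta^3,\delta)},\qquad\delta>0.$$
With sub-Gaussian oscillations the bound is $C\exp(-cg^2\min(\delta^3,\delta))$. If $g=g'$, then $\E[\Phi(\hat s)-\Phi(1/2)]\le C(K^2/g)^{1/3}$.
\end{lemma}

\begin{proof}
On the set $\delta s_*\le|s-s_*|\le2\delta s_*$, \eqref{hel} gives $\E\Phi(s_*)-\E\Phi(s)\ge cg\sqrt{s_*}\min(\delta^2,\delta)$. The oscillation of $\Phi-\E\Phi$ on $|s-s_*|\le2\delta s_*$ has second moment at most $CK\delta s_*$. Apply Chebyshev's inequality, or the sub-Gaussian bound, and sum over dyadic multiples of $\delta$. If $g=g'$, the same decomposition gives
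$$\P\bigl(\Phi(\hat s)-\Phi(1/2)>y\bigr)\le\sum_{\delta=2^{-d}}\frac{CK\delta}{(y+g\delta^2)^2}\le CKg^{-1/2}y^{-3/2},$$
and we integrate in $y$.
\end{proof}

\begin{proposition}\label{upper}
In case (D), $\|\bar G(1)\|_{2p}\le Cp^{2/3}m^{-1/6}$ for all integers $p\ge1$. In case (T), $\E(G(1)-\mu\sqrt m)^2\le m^{-1/3+o(1)}$.
\end{proposition}

\begin{proof}
Let $2\le k\le m/2$. The jump time $t_k$ of the geodesic to time $1$ maximizes the sum of the passage times across levels $1,\dots,k$ and across levels $k+1,\dots,m$. Lemma \ref{arg} applies with $g^2\asymp k$ and $s_*=s_k\asymp k/m$.

Let $t>1$, $\delta=\min(t-1,1)$ and $0<s\le1$. Take $k=\lfloor cms\rfloor$, with $c$ so small that $k\le m/2$ and $2s_k\le s$, and suppose that $k\ge2$. If the $k$th jump times of the geodesics to $1$ and to $t$ are within relative error $\delta/4$ of $s_k$ and $ts_k$, then they are distinct, and $T(1,t)\le2s_k\le s$. So, by scaling,
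\begin{equation}\label{Tt}
\P\bigl(T(1,t)>s\bigr)\le2\,\P\bigl(|t_k-s_k|\ge\delta s_k/4\bigr).
\end{equation}
The left side is thus at most $Ce^{-cms\delta^3}$ in case (D), and at most $CK/(ms\delta^3)$ in case (T). These two bounds are trivial when $k<2$. Hence, respectively,
$$\|T(1,t)\|_p\le\min\Bigl(1,\frac{Cp}{m\delta^3}\Bigr),\qquad\E T(1,t)\le\min\Bigl(1,\frac{CK\log m}{m\delta^3}\Bigr).$$
Now \eqref{var} proves the claim in case (D). With Corollary \ref{few}, it gives $\Var G(1)\le m^{-1/3+o(1)}$ in case (T).

It remains to locate the mean in case (T). Let $g_k$ be the value of $\E G(1)$ for $k$ levels. Then $g_k\le\mu\sqrt k$ and $g_k/\sqrt k\to\mu$. The last part of Lemma \ref{arg} gives $g_{2k}\le\sqrt2\,g_k+k^{-1/6+o(1)}$. Divide by $\sqrt{2k}$ and sum over $k=m,2m,4m,\dots$, to get $\mu\sqrt m-g_m\le m^{-1/6+o(1)}$.
\end{proof}

For the lower bound we add a boundary line, which forces the junction to be late. The comparison of increments with and without a boundary follows \cite{BCS}, although our boundary is not stationary.

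\begin{proposition}\label{lower}
In case (D), and in case (T) with $\Sigma$ monotone, $\Var G(1)\ge cK^{-4/3}m^{-1/3}$ for large $m$.
\end{proposition}

\begin{proof}
Let $g=\E G(1)$. Add a level $0$ carrying an independent standard Brownian motion plus $g\sqrt s$. Let $G^+(t)$ be the new functional, and $e(t)$ the time at which its geodesic leaves level $0$. With a large constant $\lambda$, set
$$y_1=\lambda K^{2/3}m^{-1/3},\qquad x=\lambda^{-4}K^{-4/3}m^{-1/3},\qquad a=2,\qquad b=2+x .$$
Then $\sqrt m\,xy_1=\sqrt x/\lambda$. By Lemma \ref{arg} and scaling, $e_*=\max(|e(a)-1|,|e(b)-1|)$ satisfies
\begin{equation}\label{exit}
\P(e_*>y)\le CK/(my^3),\qquad x\le y\le1/2.
\end{equation}

Apply Proposition \ref{stein} to $Z=G^+(b)/\sqrt b-G^+(a)/\sqrt a$. The enlarged covariance matrix is monotone, and all geodesics to times $t\ge a$ stay on level $0$ until $e(a)$. Hence $\tau\ge cx\,e(a)$. With $\zeta=4\E|Z|$ and $\varphi(z)=\tanh(z/\zeta)$, \eqref{st} gives
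$$\E|Z|\ge\frac{cx}\zeta\,\P\bigl(|Z|\le\zeta,\ e(a)\ge\tfrac12\bigr)\ge\frac{cx}{2\zeta}.$$
Therefore
\begin{equation}\label{Zlow}
\E|Z|\ge c\sqrt x .
\end{equation}

Let $D(s)$ be the passage time across levels $1,\dots,m$ from time $s$ to time $b$, minus that from $s$ to $a$. By path crossing, $D$ is non-decreasing. On $\{e_*\le1/2\}$,
$$D(e(a))\le G^+(b)-G^+(a)\le D(e(b)).$$
So $\Xi=G^+(b)-G^+(a)-D(1)$ satisfies $|\Xi|\le\Theta(y):=D(1+y)-D(1-y)$ on $\{e_*\le y\}$, for $y\le1/2$. Since $\E D(s)=g(\sqrt{b-s}-\sqrt{a-s})$, and by \eqref{K},
$$\E\Theta(y)\le C\sqrt m\,xy,\qquad\|\Theta(y)\|_2\le C\bigl(\sqrt m\,xy+\sqrt{Kx}\bigr).$$
Also $\|\Xi\|_2\le C(1+\sqrt m\,x)$ by concentration. Split according to $e_*\le y_1$, to $2^{d-1}y_1<e_*\le2^dy_1\le1/2$, or to $e_*>1/4$. By \eqref{exit} and the Cauchy--Schwarz inequality,
$$\E|\Xi|\le\frac{C\sqrt x}\lambda+C\sum_{d\ge1}\frac{2^d\sqrt x/\lambda+\sqrt{Kx}}{\sqrt{2^{3d}\lambda^3K}}+C\sqrt{\frac Km}\bigl(1+\sqrt m\,x\bigr)\le\frac{C\sqrt x}\lambda+o(\sqrt x).$$

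Finally, $\E Z=0$ and $\sqrt b\,Z=D(1)+\Xi-(\sqrt{b/a}-1)G^+(a)$. Centering each term, we get
$$\E|Z|\le C\sqrt{\Var G(1)}+2\E|\Xi|+Cx.$$
For $\lambda$ large, this and \eqref{Zlow} give $\Var G(1)\ge cx$.
\end{proof}

The wandering exponent follows. After time is stretched to $[0,m]$, the next statement says that the geodesic deviates from a deterministic curve by $m^{2/3+o(1)}$.

\begin{corollary}
Under the hypotheses of Proposition \ref{lower}, $\max_{2\le k\le m/2}\E|t_k-s_k|=m^{-1/3+o(1)}$.
\end{corollary}

\begin{proof}
Call the maximum $y$. Integrating the bound of Lemma \ref{arg} gives $y\le m^{-1/3+o(1)}$. By \eqref{Tt} and Markov's inequality, $\E T(1,t)\le C/m+Cy\log m/\delta$. Then \eqref{var}, with Corollary \ref{few} in case (T), gives $\Var G(1)\le m^{o(1)}(y+1/m)$. Now apply Proposition \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In case (D), $L_m$ has the law of $G(1)$ minus a centered Gaussian variable of variance $O(1/m)$. The result follows from Propositions \ref{upper} and \ref{lower}, since the moment growth $p^{2/3}$ is equivalent to the stated tail bound.
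\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By the same two propositions, it suffices to couple $L_m$ with the functional $G(1)$ of case (T) so that $\|L_m-G(1)\|_2\le m^{-1/4+o(1)}$.

Let $B^\circ_j=\sum_k\phi_{j-k}W_{k\bmod m}$, with residues taken in $\{1,\dots,m\}$, and let $G^\circ$ be the corresponding functional. The covariance of $B^\circ$ is circulant, with eigenvalues $f(2\pi l/m)$, $0\le l<m$. So $L_m$ has the law of $G^\circ(1)-m^{-1}\sum_jB_j^\circ(1)$, and the last term has variance $f(0)/m$.

Now compare $G^\circ(m)$ with $G(m)$. The Brownian motion $B^\circ_j-B_j$ has variance at most $Ce^{-c\min(j,m-j)}$ per unit time. Let $u(\gamma)$ be the time a path spends on the first and the last $N^2$ levels. Typically, the two weights of every path differ by at most $C\sqrt{(1+u(\gamma))N}$. By Lemma \ref{typ}(a), applied to the three parts of the path,
$$H(\gamma)\le\mu m-\mu u(\gamma)/2+CN\sqrt m,$$
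while the geodesics for $B$ and for $B^\circ$ both have $H\ge\mu m-C\sqrt{mN}$. Both therefore have $u\le CN\sqrt m$, and typically $|G^\circ(m)-G(m)|\le CNm^{1/4}$. The atypical event contributes a negligible amount in $L^2$. Dividing by $\sqrt m$ gives the coupling.
\end{proof}

\section{Concluding Remarks}

We have shown that the first row of the Young diagram of a Markov word keeps the fluctuation exponent of the GUE in two families where its covariance is not that of the GUE. We close with what has not been proved.

\medskip\noindent\textbullet\quad We expect $m^{1/6}(L_m-\mu\sqrt m)$ to converge, for cyclic chains, to a multiple of the Tracy--Widom law. Our results give the scale but not the law. A first step would be to show that the environment at the junction is asymptotically independent of the passage times.

\medskip\noindent\textbullet\quad The factor $m^{o(1)}$ in Theorem \ref{thmA} originates in Proposition \ref{key}, and is presumably a constant. For chains that are not monotone the terms of \eqref{Q} have both signs, and we have only the upper bound.

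\medskip\noindent\textbullet\quad We have let $n\to\infty$ before $m\to\infty$, and have considered only the first row. The sums of the first rows are described in \cite{HL} by families of disjoint paths. Two such families can separate and meet many times, so an analogue of Proposition \ref{stein} would also have to control the number of junctions.

\begin{thebibliography}{99}
\bibitem{AB} S. Armstrong and A. Bou-Rabee, Fluctuation bounds for rotationally invariant first-passage percolation, arXiv:2610.42124.
\bibitem{BCS} M. Bal\'azs, E. Cator and T. Sepp\"al\"ainen, Cube root fluctuations for the corner growth model associated to the exclusion process, \emph{Electron. J. Probab.} 11 (2006).
\bibitem{Ba} Yu. Baryshnikov, GUEs and queues, \emph{Probab. Theory Related Fields} 119 (2001).
\bibitem{BSS} R. Basu, V. Sidoravicius and A. Sly, Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier, arXiv:2604.01214.
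\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, First passage percolation has sublinear distance variance, \emph{Ann. Probab.} 31 (2003).
\bibitem{GW} P. W. Glynn and W. Whitt, Departures from many queues in series, \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{GTW} J. Gravner, C. A. Tracy and H. Widom, Limit theorems for height fluctuations in a class of discrete space and time growth models, \emph{J. Statist. Phys.} 102 (2001).
\bibitem{GQ} Y. Gu and J. Quastel, Integration by parts and invariant measure for KPZ, arXiv:2409.08465.
\bibitem{GQX} Y. Gu, J. Quastel and T. Xian, Height function covariance and point-to-line coalescence in the directed landscape, arXiv:2611.33444.
\bibitem{HK} C. Houdr\'e and D. Kidonakis, Markovian random words, a Gaussian random matrix model and beyond, arXiv:2610.12950.
\bibitem{HL} C. Houdr\'e and T. J. Litherland, On the limiting shape of Young diagrams associated with Markov random words, arXiv:1110.4570.
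\bibitem{Jo} K. Johansson, Discrete orthogonal polynomial ensembles and the Plancherel measure, \emph{Ann. of Math.} 153 (2001).
\bibitem{Ke} S. V. Kerov, \emph{Asymptotic Representation Theory of the Symmetric Group and its Applications in Analysis}, Amer. Math. Soc., 2003.
\bibitem{KP} J. Kim and D. Pollard, Cube root asymptotics, \emph{Ann. Statist.} 18 (1990).
\bibitem{Ku} G. Kuperberg, Random words, quantum statistics, central limits, random matrices, \emph{Methods Appl. Anal.} 9 (2002).
\bibitem{LNS} B. Landon, C. Noack and P. Sosoe, KPZ-type fluctuation exponents for interacting diffusions in equilibrium, arXiv:2011.12812.
\bibitem{LR} M. Ledoux and B. Rider, Small deviations for beta ensembles, \emph{Electron. J. Probab.} 15 (2010).
\bibitem{LN} C. Licea and C. M. Newman, Geodesics in two-dimensional first-passage percolation, \emph{Ann. Probab.} 24 (1996).
\bibitem{Ne} C. M. Newman, A surface view of first-passage percolation, \emph{Proc. Internat. Congress Math. (Z\"urich, 1994)}, Birkh\"auser, 1995.
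\bibitem{NP} C. M. Newman and M. S. T. Piza, Divergence of shape fluctuations in two dimensions, \emph{Ann. Probab.} 23 (1995).
\bibitem{RSZZ} F. Rassoul-Agha, X. Shen, R. Zhang and G. Zheng, Coalescence and fluctuations of O'Connell--Yor polymers via the free-energy correlation profile, arXiv:2609.02064.
\bibitem{TW} C. A. Tracy and H. Widom, On the distributions of the lengths of the longest monotone subsequences in random words, \emph{Probab. Theory Related Fields} 119 (2001).
\end{thebibliography}

\end{document}
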